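\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Mn}{\mathbb M_n}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\Gn}{\mathbb G_n}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{The Asymptotic Size of the Score Test of Model Incompleteness:
A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Kaido (2022) propose a score test of model incompleteness. Their main
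theorem states that its null rejection probability tends to the nominal level.
The theorem is false as stated: in an entry game that meets all of its
assumptions, the limit for the 5\% test is about 2.2\%. We give a short proof of
the corrected theorem, under two regularity conditions that we show cannot be
dropped. One uniform expansion of the likelihood, obtained from the inequalities
of Chebyshev and Hoeffding, replaces the capacity and entropy arguments of the
original. At levels below one half, the original conclusion holds if and only if
the tested score is orthogonal to the nuisance score. Otherwise the test is
conservative, and studentizing by the efficient information restores the nominal
size.
\end{abstract}

\section{Introduction}
Many structural models predict a set of outcomes rather than a single one. Entry
games with several equilibria are a leading case. The multiplicity often
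disappears when a subvector $\beta$ of the parameter takes a particular value
$\beta_0$. \citet[henceforth CK]{CK} use this to test for incompleteness. They
estimate the nuisance parameter $\delta$ by maximum likelihood under
$\beta=\beta_0$, and they reject when a one-sided score statistic is large. Their
main result (CK, Theorem 3.1) says that the null rejection probability converges
to the nominal level $\alpha$ for every $\alpha\in(0,1)$.\footnote{Numbering
refers to the revised arXiv version of CK.}

That statement has no proof, simple or otherwise, because it is false. CK's
argument uses the claim that the expected $\beta$-score has zero derivative in
$\delta$. The derivative is in fact $-I_{\beta\delta}$, where $I_{\beta\delta}$
is the covariance between the two scores. There are three further problems. The
limit law can have an atom at zero, which excludes large $\alpha$. The assumptions
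allow too large an optimization error. Finally, the proof invokes a stochastic
equicontinuity property that the assumptions do not imply.

This paper proves what is true. After closing the last two gaps, we find the
limiting rejection probability of CK's test. We obtain their conclusion when
$I_{\beta\delta}=0$, at every level that the atom permits. We obtain the same
conclusion without orthogonality once the variance in the statistic is replaced
by the efficient information, provided the latter is nonsingular.

The proof is short for two reasons. First, size concerns only the null law, under
which the data are i.i.d. Nothing about random sets or selection mechanisms is
needed. Second, the remainder $R_n(t)$ in the stochastic part of the
log-likelihood at $\delta_0+t/\sqrt n$ satisfies
\begin{equation}\label{eq:key}
\sup_{t}\frac{|R_n(t)|}{1+\|t\|^2}=o_P(1),
\end{equation}
where the supremum runs over the whole parameter space. This one bound gives the
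consistency, the rate, and the linear representation of the estimator. It follows
from a union bound in which Chebyshev's inequality sends each term to zero and
Hoeffding's inequality dominates the sum.

\subsection{Relation to the Literature}
The model and the test are due to CK, who build on \citet{Tamer} and on the least
favorable pairs of \citet{KZ}. CK's proof passes through Choquet integrals,
bracketing numbers, an inequality of Talagrand, a uniform law of large numbers
for capacities, a consistency theorem, and a rate theorem for M-estimators. These
tools are also aimed at the behavior of the estimator under local alternatives,
which we do not study. The shortest route to the corrected result that we know in
the literature is \citet[Theorems 5.7 and 5.39]{vdV}. It treats consistency,
rate, and local expansion separately, and the last two rest on bracketing entropy
arguments. We prove \eqref{eq:key} directly and use none of these results.

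The individual ideas are classical. The corrected variance is the one in the
tests of \citet{Rao} and \citet{Neyman}; see \citet{SS} for one-sided alternatives
and \citet{SE} for nuisance parameters near the boundary. \citet{Pierce} showed in
general that plugging in an efficient estimator reduces the variance in this way.
Weighted remainder bounds go back to \citet{Huber} and \citet{Pollard}, and our
step from the quadratic expansion to the estimator follows \citet{Pollard} and
\citet[Theorem 5.23]{vdV}. Treating the likelihood as a random field on the whole
rescaled parameter space is the approach of \citet{IH}. The dyadic decomposition
is Kolmogorov's chaining device.

A supplementary result shows that CK's test is conservative. Its weak inequality
is an instance of the Gaussian comparison above the median of \citet{Fogarty};
see \citet{EK} for an earlier conjecture of this type. We derive it from
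\citet{Ehrhard} because we also need the case of equality. The main theorem does
not depend on it.

\section{Set-up}
The outcome $Y$ lies in a finite set with counting measure $\mu$. The covariate
$X$ has law $q_X$, and the latent variable $U$ has law $F_\theta$ and is
independent of $X$. The model requires $Y\in G(U|X;\theta)$ for a set-valued map
$G$. Write $\theta=(\beta,\delta)\in\R^{d_\beta}\times\Theta_\delta$ with
$\Theta_\delta\subset\R^{d}$, and let $\mathfrak q_\theta$ be the set of
conditional densities of $Y$ given $X$ that some selection from $G$ can produce.

CK single out a least favorable element $q_\theta\in\mathfrak q_\theta$. How it is
chosen will not matter. Our theorem applies to any family
$q_\theta\in\mathfrak q_\theta$ that meets the assumptions below, and in our
examples every such family has the same score.

\subsection{Motivating examples}
Let $\Phi$ and $\phi$ be the standard normal distribution function and density.
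The first example is CK's leading one \citep[see also][]{BR}.

\begin{example}[Entry Game]\label{ex:game}
Player $j\in\{1,2\}$ picks $y_j\in\{0,1\}$ and earns
$y_j(x_j'\delta_j+\beta_jy_{-j}+U_j)$, where $\beta_j\le0$. The covariates are
bounded, $U_1,U_2$ are independent standard normal variables, and $G$ is the set
of pure strategy equilibria. The null value is $\beta_0=0$. In the
\emph{symmetric game}, $x_1=x_2=1$, $\beta_1=\beta_2=\beta\in[-1,0]$, and
$\delta_1=\delta_2=\delta\in[-1,1]$, with true value $\delta_0=0$.
\end{example}

The second example is artificial. It serves to show that a regularity condition
is needed.

\begin{example}[Oscillating Score]\label{ex:osc}
There are no covariates, $Y\in\{-1,1\}^2$, $\beta\in[0,\frac12]$,
$\delta\in[-\frac12,\frac12]$, and $\beta_0=\delta_0=0$. Let
$D=\{0\}\cup\{\pm1/k:k\ge1\}$. Put $\sigma(\theta)=1$ if
$\beta\ge\dist(\delta,D)^2$ and $\sigma(\theta)=-1$ otherwise. With $U$ uniform on
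$[0,1]$, choose a single-valued $G$ so that
\[
q_\theta(y)=\tfrac14(1+\delta y_1)\bigl(1+\sigma(\theta)\beta y_2\bigr).
\]
\end{example}

\section{Testing Hypotheses}
The problem is to test $H_0:\beta=\beta_0$ against $H_1:\beta\in B_1$.
Assumptions \ref{as:1}--\ref{as:6} below restate those of CK, with the same
numbers.

\begin{assumption}\label{as:1}
For each $\delta$, (i) $\mathfrak q_{\beta_0,\delta}$ has a single element, and
(ii) this element is not in $\mathfrak q_{\beta,\delta}$ for $\beta\in B_1$ near
$\beta_0$.
\end{assumption}

The pairs $(U_i,X_i)$ are i.i.d. Hence under $H_0$ the observations $(Y_i,X_i)$
are i.i.d. with a law $P$ whose conditional density is $q_{\beta_0,\delta_0}$. We
write $Pf$ for the expectation of $f(Y,X)$, $\Pn f$ for its sample mean, and
$\Gn=\sqrt n(\Pn-P)$.

\subsection{Score Tests}
\begin{assumption}\label{as:2}
(i) Near the origin, $B_1-\beta_0$ coincides with a convex cone $\mathcal V_1$.
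(ii) At each $\theta=(\beta_0,\delta)$ there is a square integrable score
$s(\delta)=(s_\beta(\delta)',s_\delta(\delta)')'$, a function of $(y,x)$, such
that for all $\zeta\in(\mathcal V_1\cup\{0\})\times\R^d$,
\[
\bigl\|q_{\theta+\tau\zeta}^{1/2}-q_\theta^{1/2}\bigl(1+\tfrac12\tau\zeta's(\delta)\bigr)
\bigr\|_{L^2(\mu\otimes q_X)}=o(\tau)\qquad\text{as }\tau\downarrow0.
\]
\end{assumption}

We adopt the conventions that make CK's scores and derivatives well defined:
$\delta_0$ is interior to $\Theta_\delta$, directions that move only $\delta$ are
included, and $\mathcal V_1$ spans $\R^{d_\beta}$. We only use convexity of the
closure $K$ of $\mathcal V_1$, so two-sided alternatives are covered.

Partition the information matrix $I=P[s(\delta_0)s(\delta_0)']$ conformably with
$\theta$, and let
\[
V=I_{\beta\beta},\qquad
\Omega=I_{\beta\beta}-I_{\beta\delta}I_{\delta\delta}^{-1}I_{\delta\beta}.
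\]
Given an estimator $\hat\delta_n$, form $\hat V_n$ and $\hat\Omega_n$ in the same
way from $\hat I_n=\Pn[s(\hat\delta_n)s(\hat\delta_n)']$. For positive definite
$A$, define
\begin{equation}\label{eq:Psi}
\Psi(z,A)=z'A^{-1}z-\inf_{h\in\mathcal V_1}(z-h)'A^{-1}(z-h)
=\sup_{h\in K}\bigl(2h'A^{-1}z-h'A^{-1}h\bigr).
\end{equation}
With $g_n=\sqrt n\,\Pn s_\beta(\hat\delta_n)$, CK's statistic and its corrected
version are
\[
\hat S_n=\Psi(g_n,\hat V_n),\qquad \tilde S_n=\Psi(g_n,\hat\Omega_n).
\]
Each is set to zero if a required inverse does not exist. For $Z\sim N(0,A)$, let
\[
c_\alpha(A)=\inf\{c:\Pr(\Psi(Z,A)\le c)\ge1-\alpha\},\qquad
\bar\alpha(A)=\Pr(\Psi(Z,A)>0).
\]
CK reject when $\hat S_n>c_\alpha(V)$. Since $\Psi(Z,A)>0$ whenever $h'A^{-1}Z>0$
for some $h\in K$, we always have $\bar\alpha(A)\ge1/2$. For two-sided
alternatives, $\bar\alpha(A)=1$.

\subsection{Restricted Maximum Likelihood Estimator}
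Let $\Mn(\delta)=\Pn\ln q_{\beta_0,\delta}$ and
$\M(\delta)=P\ln q_{\beta_0,\delta}$. The restricted maximum likelihood estimator
(RMLE) maximizes $\Mn$ over $\Theta_\delta$, possibly with some error.

\begin{assumption}\label{as:3}
(i) Uniformly in $(y,x)$, the map $\delta\mapsto\ln q_{\beta_0,\delta}(y|x)$ is
bounded and Lipschitz with constant $L$. For $\delta\ne\delta_0$,
$P(q_{\beta_0,\delta}\ne q_{\beta_0,\delta_0})>0$.
(ii) $\Theta_\delta$ is compact.
(iii) $\sup_\delta\Mn(\delta)-\Mn(\hat\delta_n)\to0$ in probability, uniformly
over selections, at each $\theta$ near $(\beta_0,\delta_0)$.\footnote{CK print an
infimum here, evidently a misprint. Our counterexamples satisfy both versions.}
\end{assumption}

\begin{assumption}\label{as:4}
The laws $F_\theta$ have densities that are Lipschitz in $\theta$ in the $L^1$
norm.
\end{assumption}

\begin{assumption}\label{as:5}
At $\delta_0$, $\M$ has continuous second derivatives and a negative definite
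Hessian.
\end{assumption}

\subsection{Asymptotic Properties}
\begin{assumption}\label{as:6}
(i) $\delta\mapsto Ps_\beta(\delta)$ is differentiable near $\delta_0$.
(ii) $\delta\mapsto P[s(\delta)s(\delta)']$ is continuous, and
$\sup_\delta\|(\Pn-P)[s(\delta)s(\delta)']\|=o_P(1)$.
(iii) $V$ is invertible.
\end{assumption}

CK's theorem asserts that Assumptions \ref{as:1}--\ref{as:6} imply
\begin{equation}\label{eq:CK}
\lim_{n\to\infty}P^n\bigl(\hat S_n>c_\alpha(V)\bigr)=\alpha
\end{equation}
for every $\alpha\in(0,1)$. To separate the main error from the technical gaps, we
add one assumption.

\begin{assumption}\label{as:7}
(i) $\sup_\delta\Mn(\delta)-\Mn(\hat\delta_n)=o_P(1/n)$.
(ii) For every $\epsilon>0$,
\[
\lim_{\rho\downarrow0}\limsup_{n\to\infty}
P^n\Bigl(\sup_{\|\delta-\delta_0\|\le\rho}
\|\Gn(s_\beta(\delta)-s_\beta(\delta_0))\|>\epsilon\Bigr)=0.
\]
\end{assumption}

Part (i) holds for the exact RMLE. Part (ii) is the stochastic equicontinuity that
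CK's proof invokes. It holds, for instance, if $X$ has finite support and
$s_\beta$ is continuous at $\delta_0$. In that case $\Gn f$ is a linear
combination of the values of $f$ with finitely many $O_P(1)$ coefficients.

\begin{proposition}\label{prop:counter}
Let $\alpha\in(0,1/2)$ and $z_\alpha=\Phi^{-1}(1-\alpha)$. Assumptions
\ref{as:1}--\ref{as:6} hold in each of the following cases.
\begin{itemize}
\item[(i)] In the symmetric game with the exact RMLE, Assumption \ref{as:7} also
holds, and the limit in \eqref{eq:CK} is $1-\Phi(\sqrt{3/2}\,z_\alpha)<\alpha$.
\item[(ii)] In the symmetric game with a suitable $\hat\delta_n$, Assumption
\ref{as:7}(ii) also holds, and the limit is $1$.
\item[(iii)] In Example \ref{ex:osc} with a suitable $\hat\delta_n$, Assumption
\ref{as:7}(i) also holds and $I_{\beta\delta}=0$, but the limit is $2\alpha$.
\end{itemize}
\end{proposition}

Part (i) refutes \eqref{eq:CK} in a smooth model. At $\alpha=0.05$ the limit is
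about $0.022$.\footnote{The faulty step in CK's Appendix C.3 differentiates
$\partial_\delta P\ln q_{\beta,\delta}=0$ in $\beta$ with $\delta$ held fixed. That
equation holds at a maximizer $\delta(\beta)$, which moves with $\beta$.} Parts
(ii) and (iii) show that neither half of Assumption \ref{as:7} can be omitted,
even if one only asks for a limit of at most $\alpha$. The corrected theorem is as
follows.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:1}--\ref{as:7}, $g_n$ converges in distribution to
$W\sim N(0,\Omega)$. Moreover, for $\alpha\in(0,1)$:
\begin{itemize}
\item[(i)] If $\alpha<\bar\alpha(V)$, then
$P^n(\hat S_n>c_\alpha(V))\to\Pr(\Psi(W,V)>c_\alpha(V))$.
\item[(ii)] If $I_{\beta\delta}=0$, then
$P^n(\hat S_n>c_\alpha(V))\to\min\{\alpha,\bar\alpha(V)\}$.
\item[(iii)] If $\Omega$ is invertible, then
$P^n(\tilde S_n>c_\alpha(\Omega))\to\min\{\alpha,\bar\alpha(\Omega)\}$.
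\end{itemize}
\end{theorem}

The limits in (ii) and (iii) equal $\alpha$ for all $\alpha\le1/2$, and for all
$\alpha$ if the alternative is two-sided. The whole proof is in Appendices
\ref{app:lem} and \ref{app:main}. It does not use Assumptions \ref{as:1}(ii),
\ref{as:4}, or \ref{as:6}(i). For part (ii), an error of $O_P(1/n)$ suffices in
Assumption \ref{as:7}(i), which is what the rate theorem cited by CK requires.

The last result shows that orthogonality is also necessary for \eqref{eq:CK}.

\begin{proposition}\label{prop:level}
Under Assumptions \ref{as:1}--\ref{as:7}, for each $\alpha\in(0,1/2)$ the limit in
\eqref{eq:CK} is at most $\alpha$. It equals $\alpha$ if and only if
$I_{\beta\delta}=0$.
\end{proposition}

\section{Illustrations}
In Example \ref{ex:game}, let $v_j=x_j'\delta_j$,
$\lambda=\phi/[\Phi(1-\Phi)]$, and $e_j=\lambda(v_j)(y_j-\Phi(v_j))$. Appendix
\ref{app:game} shows that
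\begin{equation}\label{eq:score}
s_{\beta_j}=y_{-j}e_j,\qquad s_{\delta_j}=x_je_j .
\end{equation}
Under $H_0$ the two actions are independent given $X$. At $\delta_0$ we therefore
have
\[
P[s_{\beta_j}s_{\delta_{-j}}]=0,\qquad
P[s_{\beta_j}s_{\delta_j}]=P[\Phi(v_{-j})\,\phi(v_j)\lambda(v_j)\,x_j].
\]

In CK's Monte Carlo design, $x_1$ and $x_2$ are independent random signs and there
is no intercept. Since $\phi\lambda$ is even, $I_{\beta\delta}=0$. That design
falls under Theorem \ref{thm:main}(ii), so it could not have revealed the error.

If $x_j$ contains an intercept, as in CK's airline application, the corresponding
entry of $I_{\beta\delta}$ is positive. Under our assumptions the test is then
conservative, so the correction casts no doubt on a rejection.

\section{Concluding Remarks}
Under Assumptions \ref{as:1}--\ref{as:7}, CK's test is asymptotically valid at
conventional levels, but it attains them only when the scores are orthogonal.
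Replacing $\hat V_n$ by $\hat\Omega_n$ removes the discrepancy when $\Omega$ is
invertible, and it still requires fitting only the null model. Like CK's theorem,
our results are pointwise in $\delta_0$. We make no claim about power.

\begin{thebibliography}{99}\small
\bibitem[Bresnahan and Reiss(1991)]{BR} Bresnahan, T. F. and P. C. Reiss (1991):
``Empirical Models of Discrete Games,'' \emph{Journal of Econometrics}, 48, 57--81.
\bibitem[Chen and Kaido(2022)]{CK} Chen, S. and H. Kaido (2022): ``Robust Tests of
Model Incompleteness in the Presence of Nuisance Parameters,'' arXiv:2208.11281.
\bibitem[Ehm and Kr\"uger(2017)]{EK} Ehm, W. and F. Kr\"uger (2017): ``Forecast
Dominance Testing via Sign Randomization,'' arXiv:1707.03035.
\bibitem[Ehrhard(1983)]{Ehrhard} Ehrhard, A. (1983): ``Sym\'etrisation dans
l'espace de Gauss,'' \emph{Mathematica Scandinavica}, 53, 281--301.
\bibitem[Fogarty(2026)]{Fogarty} Fogarty, C. B. (2026): ``Gaussian Comparison above
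the Median,'' arXiv:2607.06874.
\bibitem[Hoeffding(1963)]{Hoeffding} Hoeffding, W. (1963): ``Probability
Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American
Statistical Association}, 58, 13--30.
\bibitem[Huber(1967)]{Huber} Huber, P. J. (1967): ``The Behavior of Maximum
Likelihood Estimates under Nonstandard Conditions,'' \emph{Proceedings of the Fifth
Berkeley Symposium}, 1, 221--233.
\bibitem[Ibragimov and Has'minskii(1981)]{IH} Ibragimov, I. A. and R. Z.
Has'minskii (1981): \emph{Statistical Estimation: Asymptotic Theory}, Springer.
\bibitem[Kaido and Zhang(2019)]{KZ} Kaido, H. and Y. Zhang (2019): ``Robust
Likelihood Ratio Tests for Incomplete Economic Models,'' arXiv:1910.04610.
\bibitem[Neyman(1959)]{Neyman} Neyman, J. (1959): ``Optimal Asymptotic Tests of
Composite Statistical Hypotheses,'' in \emph{Probability and Statistics}, ed. by
U. Grenander, Wiley, 213--234.
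\bibitem[Pierce(1982)]{Pierce} Pierce, D. A. (1982): ``The Asymptotic Effect of
Substituting Estimators for Parameters in Certain Types of Statistics,''
\emph{Annals of Statistics}, 10, 475--478.
\bibitem[Pollard(1985)]{Pollard} Pollard, D. (1985): ``New Ways to Prove Central
Limit Theorems,'' \emph{Econometric Theory}, 1, 295--313.
\bibitem[Rao(1948)]{Rao} Rao, C. R. (1948): ``Large Sample Tests of Statistical
Hypotheses Concerning Several Parameters with Applications to Problems of
Estimation,'' \emph{Proceedings of the Cambridge Philosophical Society}, 44, 50--57.
\bibitem[Shedden and Ekvall(2026)]{SE} Shedden, M. and K. O. Ekvall (2026):
``Near-Boundary Asymptotics for Profile Score Statistics,'' arXiv:2610.33912.
\bibitem[Silvapulle and Silvapulle(1995)]{SS} Silvapulle, M. J. and P. Silvapulle
(1995): ``A Score Test against One-Sided Alternatives,'' \emph{Journal of the
American Statistical Association}, 90, 342--349.
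\bibitem[Tamer(2003)]{Tamer} Tamer, E. (2003): ``Incomplete Simultaneous Discrete
Response Model with Multiple Equilibria,'' \emph{Review of Economic Studies}, 70,
147--165.
\bibitem[van der Vaart(1998)]{vdV} van der Vaart, A. W. (1998): \emph{Asymptotic
Statistics}, Cambridge University Press.
\end{thebibliography}

\appendix
\section{Notation and Preliminaries}
We write $\leadsto$ for convergence in distribution and $\|\cdot\|_2$ for the
$L^2(P)$ norm. Probabilities are outer probabilities where measurability is in
doubt. Besides the central limit, continuous mapping, and portmanteau theorems, we
quote two inequalities.

\medskip\noindent
\emph{\citet{Hoeffding}.} If $\xi_1,\dots,\xi_n$ are independent and
$|\xi_i|\le B$, then for $x>0$,
\[
\Pr\Bigl(\Bigl|\sum_{i}(\xi_i-E\xi_i)\Bigr|>x\Bigr)\le2e^{-x^2/(2nB^2)}.
\]

\noindent
\emph{\citet{Ehrhard}}, used only for Proposition \ref{prop:level}. If $\gamma$ is
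the standard Gaussian measure on $\R^k$ and $B_+,B_-$ are closed convex sets with
measures in $(0,1)$, then
\[
\Phi^{-1}\bigl(\gamma(\tfrac12B_++\tfrac12B_-)\bigr)\ge
\tfrac12\Phi^{-1}(\gamma(B_+))+\tfrac12\Phi^{-1}(\gamma(B_-)).
\]

\section{Details on the Examples}
This appendix proves Proposition \ref{prop:counter} by direct calculation, without
using Theorem \ref{thm:main}.

\subsection{Entry Game}\label{app:game}
The probability that $y$ is an equilibrium is
\[
\bar q_\theta(y|x)=\prod_{j=1}^2\Phi\bigl((2y_j-1)(v_j+\beta_jy_{-j})\bigr).
\]
Up to a null set, multiplicity requires $-v_j\le U_j\le-v_j-\beta_j$ for both $j$.
This event has probability at most $|\beta_1\beta_2|$. Every element of
$\mathfrak q_\theta$, including the least favorable one, is therefore within
$|\beta_1\beta_2|$ of the smooth positive function $\bar q_\theta$. This gives
Assumptions \ref{as:1}(i) and \ref{as:2}. The score is the gradient of
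$\ln\bar q_\theta$ at $\beta=0$, which is \eqref{eq:score}.

\begin{proof}[Proof of Proposition \ref{prop:counter}(i) and (ii)]
In the symmetric game $\mathcal V_1=(-\infty,0)$, $P$ is uniform on $\{0,1\}^2$,
and
\[
s_\beta(\delta)=\lambda(\delta)\bigl[2y_1y_2-\Phi(\delta)(y_1+y_2)\bigr],\qquad
V=\tfrac38\lambda(0)^2 .
\]
The outcome $(1,1)$ has probability $\Phi(\delta+\beta)^2$. This gives Assumption
\ref{as:1}(ii) and the identification of $\delta$. Assumption \ref{as:4} is trivial.
Since $\M=\ln\Phi+\ln(1-\Phi)$, we have $\M''(0)=-4/\pi$, which gives Assumption
\ref{as:5}. The sample space is finite, and the null log-density and the scores are
smooth on $[-1,1]$. Hence Assumptions \ref{as:3}(i)--(ii), \ref{as:6}, and
\ref{as:7}(ii) hold.

Here $\hat S_n=\min(g_n,0)^2/\hat V_n$ and $c_\alpha(V)=z_\alpha^2$. With
$\bar y=\Pn(y_1+y_2)/2$,
\begin{equation}\label{eq:gn}
g_n=2\sqrt n\,\lambda(\hat\delta_n)\bigl[\Pn y_1y_2-\Phi(\hat\delta_n)\bar y\bigr].
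\end{equation}

(i) With probability tending to one, the exact RMLE is
$\check\delta_n=\Phi^{-1}(\bar y)$. The bracket in \eqref{eq:gn} is then
$\Pn[(y_1-\frac12)(y_2-\frac12)]-(\bar y-\frac12)^2$. The product has mean zero and
variance $1/16$, and the last term is $O_P(1/n)$. So
$g_n\leadsto N(0,\lambda(0)^2/4)$, while $\hat V_n\to V$ in probability. Thus
$g_n/\hat V_n^{1/2}\leadsto N(0,2/3)$, which gives the stated limit.

(ii) Take $\hat\delta_n=\min(\check\delta_n+n^{-1/4},1)$. The optimization error is
at most $Ln^{-1/4}$, so Assumption \ref{as:3}(iii) holds. The bracket in
\eqref{eq:gn} is now $-n^{-1/4}(\phi(0)/2+o_P(1))$. Hence $g_n\to-\infty$ and
$\hat V_n\to V$ in probability.
\end{proof}

\subsection{Oscillating Score}
\begin{proof}[Proof of Proposition \ref{prop:counter}(iii)]
Here $\mathcal V_1=(0,\infty)$. Consider $\theta=(\tau h,\delta+\tau\eta)$ with
$h>0$ and $\tau$ small. If $\delta\in D$, then $\sigma(\theta)=1$ because
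$\tau h\ge\tau^2\eta^2$. If $\delta\notin D$, then $\sigma(\theta)=-1$ because $D$
is closed. When $h=0$, the sign is irrelevant. So Assumption \ref{as:2} holds with
\[
s_\beta(\delta)=\begin{cases}y_2,&\delta\in D,\\-y_2,&\delta\notin D,\end{cases}
\qquad s_\delta(\delta)=\frac{y_1}{1+\delta y_1}.
\]
These functions are uniformly bounded on a finite sample space. For all $\delta$ we
have $Ps_\beta=0$, $Ps_\beta^2=1$, and $Ps_\beta s_\delta=0$, and $Ps_\delta^2$ is
continuous. This gives Assumption \ref{as:6} and $I_{\beta\delta}=0$. Assumptions
\ref{as:1}, \ref{as:3}(i)--(ii), and \ref{as:4} are immediate, and Assumption
\ref{as:5} follows from $\M(\delta)=\frac12\ln(1-\delta^2)-\ln4$.

Let $\bar y_j=\Pn y_j$. The exact RMLE $\check\delta_n$ equals $\bar y_1$ when
$|\bar y_1|\le1/2$. Choose $\hat\delta_n$ within $n^{-3/4}$ of $\check\delta_n$,
inside $D$ if $\bar y_2\ge0$ and outside $D$ otherwise. If this is impossible, keep
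$\check\delta_n$. Since $D$ is countable and
$\dist(\bar y_1,D)\le\bar y_1^2=O_P(1/n)$, the choice is possible with probability
tending to one. The optimization error never exceeds $Ln^{-3/4}$. It is also
$O_P(n^{-3/2})$, because $\Mn'(\bar y_1)=0$ and $\Mn''$ is bounded. Thus Assumptions
\ref{as:3}(iii) and \ref{as:7}(i) hold. With probability tending to one,
$g_n=\sqrt n|\bar y_2|$ and $\hat S_n=n\bar y_2^2$. So $\hat S_n\leadsto\chi^2_1$,
whereas $c_\alpha(V)=z_\alpha^2$.
\end{proof}

\section{Lemmas and Proofs}
Assumptions \ref{as:1}--\ref{as:7} are in force. Translate the parameter so that
$\delta_0=0$, and abbreviate
\[
m_\delta=\ln\frac{q_{\beta_0,\delta}}{q_{\beta_0,0}},\quad
a_\delta=s_\beta(\delta),\quad b=s_\delta(0),\quad
r_\delta=m_\delta-\delta'b,\quad C=I_{\beta\delta},\quad J=I_{\delta\delta}.
\]
For $\delta\notin\Theta_\delta$, put
$m_\delta=\min_{\eta\in\Theta_\delta}(m_\eta+L\|\delta-\eta\|)$. Then $m_\delta$ is
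$L$-Lipschitz on $\R^d$, and $|m_\delta|\le L\|\delta\|$.

\subsection{Two expansions}\label{app:lem}
The first lemma concerns population quantities only.

\begin{lemma}\label{lem:pop}
As $\delta\to0$,
\[
\text{\rm(a)}\ \ \|r_\delta\|_2=o(\|\delta\|),\qquad
\text{\rm(b)}\ \ Pm_\delta=-\tfrac12\delta'J\delta+o(\|\delta\|^2),\qquad
\text{\rm(c)}\ \ Pa_\delta=-C\delta+o(\|\delta\|).
\]
Moreover, $\|b\|\le L$ almost surely, $J$ is positive definite, and
$Pm_\delta\le-\kappa\|\delta\|^2$ on $\Theta_\delta$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
(a) Assumption \ref{as:2} with $\zeta=(0,\eta)$ says that
$\|e^{m_{\tau\eta}/2}-1-\frac12\tau\eta'b\|_2=o(\tau)$. Since
$|m_{\tau\eta}|\le L\tau\|\eta\|$, it follows that $m_{\tau\eta}/\tau\to\eta'b$ in
$L^2(P)$. The maps $\eta\mapsto m_{\tau\eta}/\tau$ share one Lipschitz constant, so
the convergence is uniform on the unit sphere. This is (a). It also gives
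$|\eta'b|\le L$ almost surely for a countable dense set of unit vectors, so
$\|b\|\le L$.

(b) We have $0=P(e^{m_\delta}-1)=Pm_\delta+\frac12Pm_\delta^2+O(\|\delta\|^3)$, and
$Pm_\delta^2=\delta'J\delta+o(\|\delta\|^2)$ by (a). This proves (b). Hence $-J$ is
the Hessian in Assumption \ref{as:5}, and $J$ is positive definite. For nonzero
$\delta\in\Theta_\delta$, Assumption \ref{as:3}(i) gives
$Pm_\delta=-P(e^{m_\delta}-1-m_\delta)<0$. The constant $\kappa$ now comes from (b)
near zero, and from continuity and compactness elsewhere.

(c) Let $\delta$ be near zero. In Assumption \ref{as:2}, the function
$q^{1/2}_{\theta+\tau\zeta}$ has norm one, and its approximation has squared norm
$1+\tau\zeta'P[e^{m_\delta}s(\delta)]+O(\tau^2)$. The linear term must vanish. The
directions $\zeta$ span the whole space, so $P[e^{m_\delta}s(\delta)]=0$. In
particular $Pb=0$ and, since $Pe^{m_\delta}=1$,
\[
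Pa_\delta=-\Cov(a_\delta,e^{m_\delta}).
\]
For fixed $\delta$, $\Gn(a_\delta-a_0)\leadsto N(0,\Var(a_\delta-a_0))$. Assumption
\ref{as:7}(ii) therefore forces $\Var(a_\delta-a_0)\to0$ as $\delta\to0$. By (a),
$\|e^{m_\delta}-1-\delta'b\|_2=o(\|\delta\|)$. By the Cauchy--Schwarz inequality,
the covariance is $\Cov(a_0,\delta'b)+o(\|\delta\|)=C\delta+o(\|\delta\|)$.
\end{proof}

The second lemma is the bound \eqref{eq:key}.

\begin{lemma}\label{lem:key}
Let $R_n(t)=\sqrt n\,\Gn r_{t/\sqrt n}$. Then
$\sup_{t\in\R^d}|R_n(t)|/(1+\|t\|^2)=o_P(1)$.
\end{lemma}

\begin{proof}
For $k\ge0$, let $\pi_kt$ round each coordinate of $t$ toward zero to a multiple of
$2^{-k}$, and let $\pi_{-1}t=0$. Fix $\epsilon>0$. For $k\ge0$ and
$u\in2^{-k}\mathbb Z^d$, consider the event
\[
E_{n,k,u}=\bigl\{|R_n(u)-R_n(\pi_{k-1}u)|>\epsilon\,2^{-k/2}(1+\|u\|^2)\bigr\}.
\]
Note that $R_n$ is continuous, $R_n(0)=0$, $\pi_{k-1}\pi_k=\pi_{k-1}$, and
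$\|\pi_kt\|\le\|t\|$. So if none of these events occurs, then for every $t$,
\[
|R_n(t)|\le\sum_{k\ge0}|R_n(\pi_kt)-R_n(\pi_{k-1}t)|\le4\epsilon(1+\|t\|^2).
\]
It therefore suffices to show that $\sum_{k,u}P^n(E_{n,k,u})\to0$.

Each term tends to zero by Chebyshev's inequality, because
$\Var R_n(t)\le n\|r_{t/\sqrt n}\|_2^2\to0$ for fixed $t$ by Lemma
\ref{lem:pop}(a). Next, $r_\delta$ is $2L$-Lipschitz in $\delta$, and
$\|u-\pi_{k-1}u\|^2\le d\,4^{-k}(1+\|u\|^2)$ for all $k\ge0$. Hoeffding's inequality
gives, for every $n$,
\[
P^n(E_{n,k,u})\le2\exp\{-c\,2^k(1+\|u\|^2)\},\qquad c=\epsilon^2/(8dL^2).
\]
These bounds are summable:
\[
\sum_{k,u}e^{-c2^k(1+\|u\|^2)}
=\sum_{k\ge0}e^{-c2^k}\Bigl(\sum_{j\in\mathbb Z}e^{-cj^2/2^k}\Bigr)^d
\le\sum_{k\ge0}e^{-c2^k}\Bigl(1+\sqrt{2^k\pi/c}\Bigr)^d<\infty.
\]
Dominated convergence completes the proof.
\end{proof}

\subsection{Asymptotic size}\label{app:main}
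\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\hat t=\sqrt n\,\hat\delta_n$ and $\Delta_n=\Gn b=O_P(1)$. For
$t\in\sqrt n\,\Theta_\delta$, the log-likelihood ratio is
\[
\Lambda_n(t)=n\,\Pn m_{t/\sqrt n}=t'\Delta_n+nPm_{t/\sqrt n}+R_n(t).
\]

\emph{Step 1: the estimator.} Since $\Lambda_n(0)=0$, Assumption \ref{as:7}(i) and
the two lemmas give
\[
-o_P(1)\le\Lambda_n(\hat t)\le
\|\hat t\|\,\|\Delta_n\|-\kappa\|\hat t\|^2+o_P(1)(1+\|\hat t\|^2).
\]
Hence $\hat t=O_P(1)$. The point $t^*=J^{-1}\Delta_n$ is also $O_P(1)$, and it lies
in $\sqrt n\,\Theta_\delta$ with probability tending to one. At both points, the
lemmas give $\Lambda_n(t)=t'\Delta_n-\frac12t'Jt+o_P(1)$. Therefore
\[
-o_P(1)\le\Lambda_n(\hat t)-\Lambda_n(t^*)
=-\tfrac12(\hat t-t^*)'J(\hat t-t^*)+o_P(1),
\]
so $\hat t=J^{-1}\Delta_n+o_P(1)$.

\emph{Step 2: the score.} By Assumption \ref{as:7}(ii), Lemma \ref{lem:pop}(c), and
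the central limit theorem,
\begin{align*}
g_n=\Gn a_{\hat\delta_n}+\sqrt n\,Pa_{\hat\delta_n}
&=\Gn a_0-C\hat t+o_P(1)\\
&=\Gn(a_0-CJ^{-1}b)+o_P(1)\leadsto W\sim N(0,\Omega).
\end{align*}
Assumption \ref{as:6}(ii) gives $\hat I_n\to I$ in probability, and so
$\hat V_n\to V$ and $\hat\Omega_n\to\Omega$.

\emph{Step 3: the rejection probability.} Let $(\hat A_n,A)$ be $(\hat V_n,V)$ in
parts (i) and (ii), and $(\hat\Omega_n,\Omega)$ in part (iii). The function $\Psi$
is continuous, because the supremum in \eqref{eq:Psi} can be restricted to
$h'A^{-1}h\le4z'A^{-1}z$, hence locally to a fixed compact set. Thus
$\Psi(g_n,\hat A_n)\leadsto\Psi(W,A)$. Write $W=\Omega^{1/2}N$ with $N$ standard
normal. Since $K$ is a cone,
\[
\Psi(W,A)=\|N\|^2\,\Psi(\Omega^{1/2}N/\|N\|,A).
\]
The two factors are independent and the first has a density, so the limit has no
atom in $(0,\infty)$. For every $c>0$ we conclude that
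\begin{equation}\label{eq:tail}
P^n(\Psi(g_n,\hat A_n)>c)\to\Pr(\Psi(W,A)>c).
\end{equation}
If $\Omega$ is invertible, \eqref{eq:tail} also holds at $c=0$. Indeed,
$\Psi(z,A)=0$ exactly when $A^{-1}z$ lies in the convex set
$\{x:h'x\le0\text{ for all }h\in K\}$. Its boundary is Lebesgue null, and
$\hat A_n^{-1}g_n\leadsto A^{-1}W$, which has a density.

Now $c_\alpha(A)>0$ if $\alpha<\bar\alpha(A)$, and $c_\alpha(A)=0$ otherwise. Part
(i) is thus a case of \eqref{eq:tail}. In parts (ii) and (iii) we have $A=\Omega$.
The right side of \eqref{eq:tail} at $c=c_\alpha(A)$ is then $\alpha$ if
$\alpha<\bar\alpha(A)$, and $\bar\alpha(A)$ otherwise.
\end{proof}

When $C=0$, Step 2 needs only $\hat t=O_P(1)$. The first display of Step 1 yields
this even with $-O_P(1)$ on its left side. This justifies the weaker requirement on
the optimization error mentioned after the theorem.

\subsection{Conservativeness}
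\begin{proof}[Proof of Proposition \ref{prop:level}]
By \eqref{eq:Psi}, the acceptance region
$\mathcal A=\{z:\Psi(z,V)\le c_\alpha(V)\}$ is closed and convex. Let
$p(w)=\Pr(W+w\in\mathcal A)$. By Theorem \ref{thm:main}(i), the limit in question is
$1-p(0)$. If $\xi\sim N(0,CJ^{-1}C')$ is independent of $W$, then
$W+\xi\sim N(0,V)$, so $Ep(\xi)=Ep(-\xi)=1-\alpha$. We claim that
\begin{equation}\label{eq:mid}
\tfrac12[p(w)+p(-w)]\le\max\{p(0),\tfrac12\}\qquad\text{for all }w.
\end{equation}

Suppose the left side exceeds $1/2$. The closed convex sets
$B_\pm=\{x:\Omega^{1/2}x\pm w\in\mathcal A\}$ have measures $p(\pm w)>0$, and
$\gamma(\frac12B_++\frac12B_-)\le p(0)$ by convexity of $\mathcal A$. If either set
has measure one, it is the whole space, and $p(0)=1$. Otherwise write
$p(\pm w)=\Phi(\nu\pm u)$, where $\nu>0$. Ehrhard's inequality gives
$p(0)\ge\Phi(\nu)$. Since $\nu>0$, the sum $\Phi(\nu+u)+\Phi(\nu-u)$ decreases in
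$|u|$, so it is at most $2\Phi(\nu)$. This proves \eqref{eq:mid}. Setting $w=\xi$
and taking expectations gives $p(0)\ge1-\alpha$, because $1-\alpha>1/2$.

If $C=0$, then $\xi=0$ and equality holds. Suppose $C\ne0$. Choose a basis
$h_1,\dots,h_{d_\beta}$ of $\R^{d_\beta}$ from $K$. By \eqref{eq:Psi}, each function
$z\mapsto h_j'V^{-1}z$ is bounded above on $\mathcal A$. As $\|w\|\to\infty$ we have
$\max_j|h_j'V^{-1}w|\to\infty$, and therefore $\min\{p(w),p(-w)\}\to0$. Since
$p(0)>1/2$, inequality \eqref{eq:mid} is strict for all large $\|w\|$. The nonzero
Gaussian vector $\xi$ takes such values with positive probability. Hence
$p(0)>1-\alpha$.
\end{proof}

\end{document}
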